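\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RI}{\widehat{\mathbb{R}}}

\title{Cyclidic patches and cyclidic cubes.\\
An elementary construction with a vertex at infinity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given for the two theorems on which the cyclidic nets of
Bobenko and Huhnen-Venedey rest: four concircular points and a frame determine
a cyclidic patch, and a non-singular cyclidic cube is filled by three orthogonal
families of such patches. With one vertex at infinity, a patch amounts to
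writing the squared distance between points on two orthogonal rays as a sum of
two functions of one variable. A cube is then a weighted mean of points on three
rays, with weights given by Cramer's rule. Only Euclidean vector algebra is
used. A formula for the distance between any two points of the cube shows that
the resulting coordinates are orthogonal and globally injective.
\end{abstract}

\section{Introduction}

Cyclidic nets link the discrete and the smooth theory of orthogonal coordinates.
They were introduced by Bobenko and Huhnen-Venedey \cite{BH}, and arise from
circular nets by filling each quadrilateral with a patch of a Dupin cyclide.
The construction depends on two theorems:
\begin{itemize}
\item the \emph{patch theorem} \cite[Thm.~2.14]{BH}, by which the cyclidic
patches with four given concircular vertices correspond to the orthonormal
frames at one vertex;
\item the \emph{cube theorem} \cite[Thm.~3.9, Cors.~3.10, 3.11]{BH}, by which the
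faces of a non-singular cyclidic cube extend uniquely to three orthogonal
families of non-singular patches, and these are coordinates on its interior.
\end{itemize}
We prove both from the definitions, as Theorem~\ref{thm:patch} and as
Theorem~\ref{thm:cube} with Corollary~\ref{cor:coordinates}. The convergence
statement in \cite{BH} is taken there from \cite{BMS} and is not our subject.

The original proof of the patch theorem works in the Lie quadric and is prepared
by a study of vertex frames under reflections. The cube theorem requires in
addition subpatches, Miquel's theorem, and a perturbation argument for edges
lying on the sphere through the vertices. Euclidean formulas for patches had
appeared earlier in \cite{NM}. Later treatments use reflections in spheres
\cite{BPR,Sze} or a projective generalization \cite{BHR}. The line elements of
orthogonal systems of cyclides go back to Darboux \cite{Dar}.

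Closest to the present work is the quaternionic approach of Zube, Krasauskas,
Menjanahary and Hoxhaj \cite{Zub,ZK,MHK,MK}. Two of our ingredients are already
in \cite{MHK}. One is to place a vertex at infinity. The other is the system of
weights \eqref{eq:F}, which occurs in \cite[Lemma~3.7]{MHK} as the barycentric
coordinates of the Miquel point. In that approach a quaternionic patch is
recognized as a cyclide by computing its implicit equation, and the
compatibility of the faces of a cube is again deduced from Miquel's theorem.

The simplification comes from two observations. First, with a vertex at
infinity, the contact condition defining a cyclide is the single scalar equation
\[
\|p_1(u_1)-p_2(u_2)\|^2=\mu_{12}(u_1)+\mu_{21}(u_2).
\]
This yields a form of the classical rational parametrization of parabolic
cyclides, and gives existence and uniqueness in the patch theorem together.
Second, the $i$-th weight in \eqref{eq:F} does not depend on the $i$-th
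parameter. As a result, every slice of a cube satisfies an equation of the same
form. No Lie geometry, quaternions or implicit equations are needed, Miquel's
theorem is not assumed, and edges in special position require no separate
argument.

\paragraph{Notations.}
We write $\RI^3=\R^3\cup\{\infty\}$ and denote inversion in the unit sphere by
$y^*=y/\|y\|^2$. Its differential at $y$ is a positive multiple of the reflection
in the plane $y^\perp$. Lines count as circles. Numbers of cited statements refer
to the arXiv versions.

\section{Dupin cyclides}

\subsection{Cyclidic patches}

Two distinct oriented spheres with centers $c_1,c_2$ and signed radii $r_1,r_2$
are in oriented contact if and only if
\begin{equation}\label{eq:contact}
\|c_1-c_2\|^2=(r_1-r_2)^2,
\qquad\text{and then they touch at}\quad \frac{r_1c_2-r_2c_1}{r_1-r_2}.
\end{equation}

We use the classical notion of a \emph{Dupin cyclide} \cite{Bla}. It is a surface
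in $\RI^3$ enveloped by two disjoint 1-parameter families of oriented spheres,
planes and points included, such that any two members of different families are
in oriented contact. The contact points make up the surface. Those on a fixed
member form a curvature line, which is a circle, and curvature lines of
different families meet at right angles. A curvature line which has collapsed to
a point is a \emph{singular point}. These notions are M\"obius invariant.

\begin{definition}[Cyclidic patch]
A \emph{generic cyclidic patch} is the oriented piece of a Dupin cyclide obtained
by restricting both families to closed intervals. Its vertices
$(x,x_1,x_{12},x_2)$ are assumed to be distinct. Its \emph{vertex frame}
$(t^{(1)},t^{(2)},n)$ at $x$ consists of the unit tangents of the boundary arcs
leading to $x_1$ and $x_2$, and of the normal. A \emph{spherical patch} is a limit
of generic ones, with converging vertices and frames, which lies on a sphere and
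has distinct vertices. Its curvature lines are the limits of theirs. Both kinds
are called \emph{cyclidic patches}, and \emph{non-singular} if they contain no
singular point.
\end{definition}

These are the patches of \cite[Sect.~2.3]{BH}. Given $t^{(1)}$ and $t^{(2)}$, the
vector $n$ only selects one of the two orientations.

\subsection{Patches with a vertex at infinity}

Move $x$ to the origin and apply $y\mapsto y^*$, keeping the names of all points.
We call this \emph{sending $x$ to infinity}. The circular arc which left $x$ with
tangent $t^{(i)}$ and ended at $x_i$ becomes the ray
\[
p_i=p_i(u_i)=x_i+u_i\,t^{(i)},\qquad 0\le u_i\le\infty .
\]

\begin{definition}[Splitting]
A \emph{splitting} for two rays $p_1,p_2$ with orthogonal directions is a pair of
functions $\mu_{12},\mu_{21}$ on $[0,\infty)$ such that
\begin{equation}\label{eq:split}
\|p_1(u_1)-p_2(u_2)\|^2=\mu_{12}(u_1)+\mu_{21}(u_2).
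\end{equation}
\end{definition}

By orthogonality the left hand side has no term $u_1u_2$. So splittings exist,
consist of quadratic polynomials, and are unique up to
$(\mu_{12},\mu_{21})\mapsto(\mu_{12}+c,\mu_{21}-c)$ with a constant $c$. To a
splitting we associate the map
\begin{equation}\label{eq:f}
f=\frac{\mu_{21}\,p_1+\mu_{12}\,p_2}{\mu_{12}+\mu_{21}}
 =p_1+\mu_{12}\,(p_2-p_1)^*=p_2+\mu_{21}\,(p_1-p_2)^* ,
\end{equation}
extended to $[0,\infty]^2$ by continuity. Thus $f(u_1,\infty)=p_1$ and
$f(\infty,u_2)=p_2$.

\begin{proposition}[Parametrization of cyclidic patches]\label{prop:f}
The cyclidic patches with vertex $x=\infty$ and boundary rays $p_1,p_2$ are
exactly the maps \eqref{eq:f} with four distinct vertices. The parameter lines
are the curvature lines. The patch is non-singular if and only if $\mu_{12}$ and
$\mu_{21}$ are positive on $[0,\infty)$.
\end{proposition}

\begin{proof}
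Put $d=\langle p_2-p_1,n\rangle$. This is a constant, since
$n\perp t^{(1)},t^{(2)}$.

\noindent\textbf{The generic case.}
The vertex $x$ is non-singular, because no boundary arc collapses. Hence the two
enveloping spheres through $x$ are parallel planes $\Pi_1\supset p_1$ and
$\Pi_2\supset p_2$, with common normal $n$. Every other enveloping sphere of the
patch touches one of the planes $\Pi_i$ at a point $p_i(u_i)$. So it has some
radius $r_i(u_i)$ and the center $p_i+r_in$. For two such spheres
\eqref{eq:contact} reads
\[
\|p_1-p_2\|^2=2d\,r_1-2d\,r_2,
\qquad\text{with contact point}\quad\frac{r_1p_2-r_2p_1}{r_1-r_2}.
\]
Therefore $d\ne0$, the functions $\mu_{12}=2dr_1$ and $\mu_{21}=-2dr_2$ are a
splitting, and the patch is \eqref{eq:f}. Conversely, if $d\neq0$, the same
equations turn any splitting into two families of spheres, $u_i\in\R$, in mutual
contact at the points \eqref{eq:f}. They are completed by $\Pi_2$ at
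$u_1=\infty$ and by $\Pi_1$ at $u_2=\infty$, and envelop a Dupin cyclide.

\noindent\textbf{The spherical case.}
We have $\mu_{12}(0)=\langle x_{12}-x_1,x_2-x_1\rangle$. So \eqref{eq:f} depends
continuously on the vertices and the frame wherever $p_1\ne p_2$, which excludes
at most one pair of parameters. Limits of generic patches are therefore given by
\eqref{eq:f} too. The maps with $d=0$ are planar, and all of them are such limits,
since an arbitrarily small rotation of the frame makes $d\ne0$.

Finally, by the second expression in \eqref{eq:f}, the line $u_1=\mathrm{const}$
is a M\"obius image of the ray $p_2$ if $\mu_{12}(u_1)\ne0$, and collapses
otherwise. The same holds with the indices exchanged. As both functions tend to
$+\infty$, they are free of zeros exactly when they are positive.
\end{proof}

\subsection{Patches determined by a vertex frame}

\begin{theorem}[Patch theorem]\label{thm:patch}
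The vertices of a cyclidic patch are concircular. For any four distinct
concircular points $(x,x_1,x_{12},x_2)$, in any order on their circle, and any
orthonormal 3-frame at $x$, there is exactly one cyclidic patch with these
vertices and this vertex frame. In particular, the patches with these vertices
form a 3-parameter family.
\end{theorem}

\begin{proof}
Send $x$ to infinity. The frame and the points $x_1,x_2$ fix the two rays, and
concircularity means that $x_{12}$ lies on the line $x_1x_2$. As the free constant
in the splitting runs through $\R$, the fourth vertex
$f(0,0)=x_1+\mu_{12}(0)(x_2-x_1)^*$ runs through this line exactly once.
\end{proof}

\begin{remark}
By \eqref{eq:f} the tangent plane is constant along the ray $p_1$. So two patches
with a common boundary arc and the same tangent plane at $x$ touch along the whole
arc. This is why a 2D cyclidic net with non-singular patches is a $C^1$-surface.
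\end{remark}

\section{Cyclidic cubes}

\subsection{Definition of cyclidic cubes}

Cyclidic cubes are the elementary hexahedra of 3D cyclidic nets. Whenever $i,j,k$
occur together, they are a permutation of $1,2,3$. We write $x_{ij}=x_{ji}$, and
$H^{(k)}$ for the reflection of vectors in $(x_k-x)^\perp$.

\begin{definition}[Cyclidic cube]
Let $x,x_i,x_{ij},x_{123}\in\R^3$ be the vertices of a combinatorial cube whose six
quadrilaterals are circular and embedded, and which do not all lie on one circle.
Let $(t^{(1)},t^{(2)},t^{(3)})$ be an orthonormal frame. The \emph{faces} of the
corresponding \emph{cyclidic cube} are
\begin{enumerate}[i)]
\item the three patches with vertices $(x,x_i,x_{ij},x_j)$ and tangents
$t^{(i)},t^{(j)}$ at $x$,
\item the three opposite patches, with vertices $(x_k,x_{ik},x_{123},x_{jk})$ and
tangents $H^{(k)}t^{(i)},H^{(k)}t^{(j)}$ at $x_k$.
\end{enumerate}
The cube is \emph{non-singular} if its faces are non-singular and opposite faces
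are disjoint.
\end{definition}

This is the setting of \cite[Sects.~3.1, 3.2]{BH}. There too the vertices
determine a sphere, so they are not concircular, and non-singular faces are a
standing assumption. The further requirement made there, that adjacent faces meet
only in a common boundary arc, will not be needed.

\subsection{Parametrization of cyclidic cubes}

Fix a non-singular cyclidic cube and send $x$ to infinity. The differential of
this inversion at $x_k$ is a positive multiple of $H^{(k)}$, so the tangents in
ii) become simply $t^{(i)},t^{(j)}$. The edges at $x$ become three rays
$p_1,p_2,p_3$. The faces i) become the maps $f_{ij}=f_{ji}$ given by \eqref{eq:f}
for positive splittings
\[
\|p_i-p_j\|^2=\mu_{ij}(u_i)+\mu_{ji}(u_j).
\]
Put $\mu_{ii}=0$, $m_i=(\mu_{i1},\mu_{i2},\mu_{i3})$ and $e=(1,1,1)$. Let
$\lambda_i$ be the determinant $\det(m_1,m_2,m_3)$ with $m_i$ replaced by $e$. We
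shall see that the cube is parametrized by
\begin{equation}\label{eq:F}
F=\frac{\lambda_1p_1+\lambda_2p_2+\lambda_3p_3}{\Lambda},\qquad
\lambda_i=\mu_{ji}\mu_{kj}+\mu_{ki}\mu_{jk}-\mu_{jk}\mu_{kj},
\end{equation}
where $\Lambda=\lambda_1+\lambda_2+\lambda_3$. Note that \emph{$\lambda_i$ does not
depend on $u_i$}, and that by Cramer's rule
\begin{equation}\label{eq:cramer}
\lambda_1m_1+\lambda_2m_2+\lambda_3m_3\in\R e .
\end{equation}

Our only tool is the familiar identity
\begin{equation}\label{eq:lagrange}
\Big\|\sum_\alpha a_\alpha y_\alpha\Big\|^2
=-\sum_{\alpha<\beta}a_\alpha a_\beta\,\|y_\alpha-y_\beta\|^2
\qquad\text{if}\quad\sum_\alpha a_\alpha=0,
\end{equation}
which follows by expanding the squares. For the points $p_1,p_2,p_3$ its right hand
side is $-\langle\sum_i a_im_i,a\rangle$.

\begin{lemma}[Inversion of a slice]\label{lem:slice}
Fix $u_k<\infty$, and put $N_k=\mu_{ki}\lambda_i+\mu_{kj}\lambda_j$ and
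\[
q_i=(f_{ik}-p_k)^*=\frac{p_i-p_k}{\mu_{ki}},\qquad
\nu_{ij}=\frac{\lambda_j}{\mu_{ki}^2\,\mu_{kj}},
\]
and likewise with $i$ and $j$ exchanged. Then $q_i,q_j$ are rays with directions
$t^{(i)},t^{(j)}$, and $\nu_{ij},\nu_{ji}$ is a splitting for them. Wherever
$\Lambda N_k\ne0$, and in particular if $p_1,p_2,p_3$ are not collinear,
\begin{equation}\label{eq:slice}
(F-p_k)^*=\frac{\nu_{ji}\,q_i+\nu_{ij}\,q_j}{\nu_{ij}+\nu_{ji}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $k=3$. The two expressions for $q_i$ agree by \eqref{eq:f}, and $\mu_{3i}$ is a
positive constant. We apply \eqref{eq:lagrange} twice. The vector
$a=m_3\times e=(\mu_{32},-\mu_{31},\mu_{31}-\mu_{32})$ has the scalar products
$-\lambda_2,\lambda_1,0$ with $m_1,m_2,m_3$. Hence
\begin{equation}\label{eq:A}
\|\mu_{32}(p_1-p_3)-\mu_{31}(p_2-p_3)\|^2=N_3 .
\end{equation}
Division by $(\mu_{31}\mu_{32})^2$ gives $\|q_1-q_2\|^2=\nu_{12}+\nu_{21}$. This is
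a splitting, since $\lambda_2$ is free of $u_2$ and $\lambda_1$ is free of $u_1$.

For $a=(\lambda_1,\lambda_2,\lambda_3-\Lambda)$ we have
$\sum a_im_i\in-\Lambda m_3+\R e$ by \eqref{eq:cramer}. Hence
\begin{equation}\label{eq:B}
\|W\|^2=\Lambda N_3\qquad\text{for}\quad
W=\lambda_1(p_1-p_3)+\lambda_2(p_2-p_3).
\end{equation}
If $\Lambda N_3\ne0$, then $(F-p_3)^*=(W/\Lambda)^*=W/N_3$, which is
\eqref{eq:slice}. If $p_1,p_2,p_3$ are not collinear, then $N_3>0$ by \eqref{eq:A}.
So $(\lambda_1,\lambda_2)\ne(0,0)$ and $\Lambda N_3=\|W\|^2>0$.
\end{proof}

We set $F=f_{ij}$ for $u_k=\infty$. This agrees with \eqref{eq:slice}, whose right
hand side tends to $q_i$ as $u_j\to\infty$. The restrictions of $F$ to
$u_k=\mathrm{const}\in[0,\infty]$ are called \emph{slices}.

\begin{proposition}[Slices of a cyclidic cube]\label{prop:slices}
The weights $\lambda_i$ are positive. Every slice is a non-singular cyclidic patch
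parametrized by curvature lines, and the slices $u_k=0$ and $u_k=\infty$ are the
faces of the cube.
\end{proposition}

\begin{proof}
\textbf{The eighth vertex.}
The triangle $x_1x_2x_3$ is non-degenerate, as otherwise all vertices would be
concircular, and the $x_{ij}$ are interior points of its sides. So
\eqref{eq:slice} holds at $u=0$. It places $(F(0)-x_k)^*$ on the line $q_iq_j$, that
is, $F(0)$ on the circle through $x_k,x_{ik},x_{jk}$. The vertex $x_{123}$ lies on
these three circles as well. The circles are distinct, since the $k$-th contains
$x_k$ but not $x_i$. If they had two common points, each of the three points
$x_{ij}$ would be one of these two, which is impossible. Hence $F(0)=x_{123}$.

\noindent\textbf{The opposite faces.}
Let $u_k=0$. The map $y\mapsto(y-x_k)^*$ takes the face ii) at $x_k$ to a patch with
boundary rays $q_i,q_j$ and fourth vertex $(F(0)-x_k)^*$. This vertex determines the
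splitting, so the patch is the right hand side of \eqref{eq:slice}. Since the face
is non-singular, $\lambda_i$ and $\lambda_j$ are positive for $u_k=0$.

\noindent\textbf{Positivity.}
Suppose that $\lambda_1(u_2,u_3)=0$. At $u=(0,u_2,u_3)$ we have
$\lambda_2,\lambda_3>0$, so \eqref{eq:slice} holds there for every $k$. For $k=1$ it
shows that $F(u)$ lies on the face ii) at $x_1$. For $k=3$ it reads
$(F-p_3)^*=q_2$, so $F(u)=f_{23}(u_2,u_3)$ lies on the opposite face too. This is a
contradiction. Thus $\lambda_1$, which is positive at $u=0$, is positive throughout,
and so are $\lambda_2$ and $\lambda_3$.

Now \eqref{eq:slice} holds everywhere, with a positive splitting, and
Proposition~\ref{prop:f} applies to each slice.
\end{proof}

\begin{proposition}[Distance formula]\label{prop:distance}
Let $a_i=\lambda_i/\Lambda$, and let a prime denote evaluation at $u'$. For
$u,u'\in[0,\infty)^3$,
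\begin{equation}\label{eq:distance}
\|F-F'\|^2=\sum_{i=1}^3a_i\,a_i'\,(u_i-u_i')^2 .
\end{equation}
In the variables $s_i=1/(1+u_i)$ the map $F:[0,1]^3\to\RI^3$ is smooth and
injective, and its partial derivatives are non-zero and pairwise orthogonal.
\end{proposition}

\begin{proof}
Apply \eqref{eq:lagrange} to the six points $p_i,p_i'$ with the weights
$a_i,-a_i'$. Since $\|p_i-p_j'\|^2=\mu_{ij}+\mu_{ji}'$ for $i\ne j$, we get
\[
\|F-F'\|^2=\sum_i a_ia_i'(u_i-u_i')^2
-\Big\langle\sum_i a_im_i-\sum_i a_i'm_i',\;a-a'\Big\rangle .
\]
The last term vanishes by \eqref{eq:cramer}, because $\langle e,a-a'\rangle=0$.

It remains to include the faces at infinity. For $i\ne j$ the polynomial $\mu_{ij}$
is monic, so $s_i^2\mu_{ij}$ is a polynomial in $s_i$ with value $1$ at $0$. Hence
$\ell_i=s_j^2s_k^2\lambda_i$ is a polynomial in $s$, equal to $s_j^2\mu_{ji}$ for
$s_k=0$. It is therefore positive on all of $[0,1]^3$. With $L=\sum\ell_is_i^2$, the
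product $LF=\sum\ell_is_i^2p_i$ is a polynomial, and \eqref{eq:distance} becomes
\[
LL'\,\|F-F'\|^2=\sum_i\ell_i\ell_i'\,(s_i-s_i')^2=:S .
\]
So for $s\ne0$ the map $F$ is finite, smooth and injective, with line element
$\sum(\ell_i/L)^2ds_i^2$. At $s=0$, where $F=x=\infty$, smoothness follows from
$(F-F')^*=LL'(F-F')/S$ with a fixed $s'\ne0$. The parameter lines there are the three
orthogonal edges $p_i$, which $s_i$ parametrizes regularly.
\end{proof}

\subsection{Extension to orthogonal coordinates}

\begin{theorem}[Cube theorem]\label{thm:cube}
Consider the two opposite faces of a non-singular cyclidic cube which are joined by
the edge from $x$ to $x_k$. Each point $\widetilde x_k$ of this edge is a vertex of
exactly one cyclidic patch, up to orientation, which meets the other four faces
orthogonally and is bounded by a curvature line of each of them. This patch is
non-singular.
\end{theorem}

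\begin{proof}
By Propositions~\ref{prop:slices} and \ref{prop:distance}, the slice
$u_k=\mathrm{const}$ through $\widetilde x_k$ has all these properties. Any other
such patch is orthogonal at $\widetilde x_k$ to both faces containing the edge, and
hence to the edge. So its two boundary arcs at $\widetilde x_k$ are the lines
$u_k=\mathrm{const}$ of these faces. The same argument applies at the other ends of
these arcs. Thus the patch has the same boundary as the slice, and the two coincide
by Theorem~\ref{thm:patch}.
\end{proof}

\begin{corollary}\label{cor:coordinates}
For each $k$ the patches of Theorem~\ref{thm:cube} form a smooth family joining two
opposite faces. The map $F$ takes the open parameter cube diffeomorphically onto a
component of the complement of the faces in $\RI^3$, the interior of the cyclidic
cube. Every interior point lies on exactly one patch of each family, and these three
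patches are pairwise orthogonal.
\end{corollary}

\begin{proof}
The patches are the slices of $F$. By Proposition~\ref{prop:distance} the image of
the open cube is open, connected and disjoint from the faces. It is closed in their
complement, since the image of the closed cube is compact. The remaining claims are
contained in the same proposition.
\end{proof}

\end{document}
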